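\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universality of the space of loops in the $L^p$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the orbit of any embedded loop in a compact oriented surface under area-preserving isotopies. We prove that in the $L^1$-metric this orbit contains a bi-Lipschitz copy of every locally finite metric space, with constants independent of that space. In the $L^p$-metric it contains the $1/p$-snowflakes of all these spaces, and a quasi-isometric copy of $\ell^p$. The loop may be non-separating. The proof realizes an edit distance between words as the $L^p$-distance between loops.
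\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, with an area form $\omega$ and a Riemannian metric. Let $\G$ be either the identity component of its group of area-preserving diffeomorphisms, or the group of Hamiltonian diffeomorphisms supported in the interior. For $1\le p<\infty$, an isotopy $\{\phi_t\}$ in $\G$ with vector field $X_t$ has length
\[
\len_p(\{\phi_t\})=\int_0^1\|X_t\|_{L^p(\omega)}\,dt .
\]
Given a smooth embedded loop $L$ in the interior of $\Sigma$, we equip its $\G$-orbit $\E_L$ with the distance
\[
d_p(\Lambda,\Lambda')=\inf\{\len_p(\{\phi_t\}) : \phi_0=\mathrm{id},\ \phi_1(\Lambda)=\Lambda'\}.
\]
The basic example is the space of equators of the two-sphere.

The $L^p$-geometry of the group $\G$ has been studied since Eliashberg and Ratiu \cite{ER}. It is unbounded and contains quasi-isometric copies of all right-angled Artin groups, see \cite{BG,CW,BS17,BMS}. Much less is known about $\E_L$. Brandenbursky and Shelukhin \cite{BS} proved that it has infinite diameter if $L$ is separating, and left the non-separating case open. Polterovich and Shelukhin \cite{PS26} recently solved the corresponding problem for equators in Hofer's metric, by finding a bi-Lipschitz copy of $\Z$. By the Sobolev inequality, this is also such a copy for $d_p$ when $p>2$.

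We show that $\E_L$ is far larger than these results require. A metric space is \emph{locally finite} if its balls are finite, and \emph{proper} if its closed balls are compact.

\begin{thm}\label{thm:main}
For every $\Sigma$ and every $L$ there is a constant $K$ such that each locally finite metric space $(X,\rho)$ admits a map $F:X\to\E_L$ with
\[
K^{-1}\rho(x,y)\le d_1(F(x),F(y))\le K\rho(x,y)\qquad\text{for all }x,y\in X.
\]
In particular, every proper metric space embeds quasi-isometrically into $(\E_L,d_1)$.
\end{thm}

For the other exponents we prove the following.

\begin{thm}\label{thm:p}
Let $\Sigma$ and $L$ be arbitrary and let $1\le p<\infty$.
\begin{enumerate}
\item There is a constant $K$ such that each locally finite metric space $(X,\rho)$ admits a map $F:X\to\E_L$ with $K^{-1}\rho(x,y)^{1/p}\le d_p(F(x),F(y))\le K\rho(x,y)^{1/p}$.
\item The Banach space $\ell^p$ embeds quasi-isometrically into $(\E_L,d_p)$.
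\end{enumerate}
\end{thm}

Thus the $L^1$-space of equators contains a bi-Lipschitz copy of every finitely generated group. For every $p$, the space $(\E_L,d_p)$ has quasi-flats of all dimensions, and since it coarsely contains expanders it has no coarse embedding into Hilbert space. Together with the non-degeneracy of $d_p$ (Proposition \ref{prop:nondeg}), this also settles the non-separating case raised in \cite{BS}.

\begin{rmk}
The bi-Lipschitz statement of Theorem \ref{thm:main} cannot be extended to proper spaces, or even to compact ones (Proposition \ref{prop:compact}). We do not know whether the quasi-isometric statement extends to all separable spaces, as it does for the \emph{group} $\mathrm{Ham}(S^2)$ in Hofer's metric \cite{PS23}. The exponent $1/p$ also appears in the universality theorem of Andoni, Naor and Neiman for Wasserstein spaces \cite{ANN}.
\end{rmk}

\subsection{Outline of the proof}
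Let $\W$ be the set of finite words in the letters $1,2,3,\dots$. The letter $k$ has weight $32^{-k}$, and $|W|$ is the total weight of a word $W$. Let $\ed(W,W')$ be the least total weight of letters that must be deleted from $W$ and $W'$ to make them equal. This is a metric, a weighted edit distance with insertions and deletions. The proof has a geometric half and a combinatorial half.

\begin{prop}\label{prop:geom}
For each $1\le p<\infty$ there are a constant $K$ and a map $W\mapsto\Lambda_W$ from $\W$ to $\E_L$ such that
\[
K^{-1}\ed(W,W')^{1/p}\le d_p(\Lambda_W,\Lambda_{W'})\le K\ed(W,W')^{1/p}.
\]
\end{prop}

\begin{prop}\label{prop:comb}
Each locally finite metric space $(X,\rho)$ admits a map $x\mapsto W_x$ to $\W$ with
\[
\tfrac1{64}\,\rho(x,y)\le\ed(W_x,W_y)\le44\,\rho(x,y).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:p}(1)]
Put $F(x)=\Lambda_{W_x}$. For the last assertion of Theorem \ref{thm:main}, note that a maximal $1$-separated subset of a proper space is locally finite and $1$-dense.
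\end{proof}

The loop $\Lambda_W$ is a comb with one tooth for each letter, the letter being recorded by the width of the tooth. The teeth are wound many times around a disc. We show that a short isotopy between two combs carries most teeth to teeth of the same width, in the same order. This is what the edit distance measures.

We use no quasi-morphisms. The analytic input is the averaging of winding numbers that goes back to Gambaudo and Lagrange \cite{GL}, applied to cross-ratios as in \cite{BS17}. Distinguishing patterns by their frequencies is in the spirit of Feldman \cite{Fe}. Proposition \ref{prop:comb} builds on two ideas of Khot and Naor \cite{KN}: cosets of a linear code can be matched by translations, and shifts are cheap in the edit distance. For related uses of cycle spaces and of cosets in transportation metrics see \cite{OO,PT}. The passage from finite to locally finite spaces adapts the gluing argument of Baudier and Lancien \cite{BL}.

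\subsection{Organization of the paper}
Section \ref{sec:prelim} contains preliminaries. Propositions \ref{prop:geom} and \ref{prop:comb} are proved in Sections \ref{sec:geom} and \ref{sec:comb}. In Section \ref{sec:flats} we prove Theorem \ref{thm:p}(2) and discuss the limits of universality.

\section{Preliminaries}\label{sec:prelim}

Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $\Sigma$, $L$, $p$ and auxiliary choices made once and for all. They never depend on a word, a comb or an isotopy.

Cap off the boundary of $\Sigma$ by discs to get a closed surface $\widehat\Sigma$. Isotopies of $\Sigma$ are extended smoothly over the caps, where they need not preserve area. A change of Riemannian metric changes $d_p$ by a bounded factor. So we may assume that the metric comes from a metric of curvature $1$, $0$ or $-1$ on $\widehat\Sigma$ in which $L$ is a closed geodesic or a small round circle. The form $\omega$ is comparable to the Riemannian area form.

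Let $\pi:\Omega\to\widehat\Sigma$ be the universal cover. Here $\Omega$ is the Riemann sphere, the plane or the unit disc, and its orientation-preserving isometries are M\"obius maps. Fix a component $\widetilde L$ of $\pi^{-1}(L)$. It cuts $\Omega$ into two sides $A$ and $B$, each of which is the intersection of $\Omega$ with a round open disc of the Riemann sphere. We name them so that $A$ is simply connected.

\begin{prop}\label{prop:nondeg}
For every $L$, separating or not, $d_p$ is non-degenerate on $\E_L$.
\end{prop}

\begin{proof}
By H\"older's inequality we may take $p=1$. Let $\Lambda\neq\Lambda'$. Choose $q\in\Lambda'\setminus\Lambda$ and an embedded ball of radius $2\varepsilon$ about $q$ in the interior of $\Sigma$, disjoint from $\Lambda$. Lift it to a ball $O\subset\Omega$. The lift of $\Lambda'$ through its center separates $\Omega$, and so cuts the concentric $\varepsilon$-ball into two open sets $O_\pm$.

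Suppose that an isotopy of length less than $\varepsilon\min\area(O_\pm)$ carries $\Lambda$ to $\Lambda'$. Then each of $O_\pm$ contains the endpoint of a lifted trajectory of length less than $\varepsilon$. These two trajectories start in $O$, hence in one component of $\Omega\setminus\pi^{-1}(\Lambda)$. They end in different components of $\Omega\setminus\pi^{-1}(\Lambda')$, which is impossible.
\end{proof}

Fix an isotopy $\{\phi_t\}$ in $\G$ with $\phi_0=\mathrm{id}$. Put $\phi=\phi_1$ and $\ell=\len_p(\{\phi_t\})$. We use the same notation for the lifted isotopy of $\Omega$, and write $x_t=\phi_t(x)$. For $x,y\in\Sigma$ define
\[
\nu(x,y)=\int_0^1\frac{|\dot x_t|+|\dot y_t|}{\dist(x_t,y_t)}\,dt,\qquad
m(x)=\int_\Sigma\nu(x,y)\,\omega(y),\qquad M(x)=1+\ell+m(x).
\]
We evaluate these functions on lifts by projecting. The reversed isotopy $\{\phi_{1-t}\phi^{-1}\}$ has the same trajectories, so its functions $m$ and $M$ are $m\circ\phi^{-1}$ and $M\circ\phi^{-1}$.

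\begin{lma}\label{lma:cross}
We have $\|m\|_{L^p}\le C\ell$. Moreover, let $x,y,u,v\in\Omega$ project to distinct points of $\Sigma$, and let $\mu_t$ be the M\"obius map sending $u_t,y_t,v_t$ to $0,1,\infty$. Then the total variation of $t\mapsto\arg\mu_t(x_t)$ is at most
\[
C\bigl(\nu(x,u)+\nu(x,v)+\nu(y,u)+\nu(y,v)\bigr).
\]
\end{lma}

\begin{proof}
Let $I$ be the integral operator on $\Sigma$ with kernel $1/\dist$. The function $I1$ is bounded, so $I$ is bounded on $L^p$ by Schur's test. Since $\phi_t$ preserves $\omega$,
\[
m(x)=\int_0^1\bigl(|X_t|\cdot I1+I|X_t|\bigr)(x_t)\,dt ,
\]
and the first claim follows from Minkowski's inequality.

The number $\mu_t(x_t)$ is the cross-ratio $\frac{(x-u)(y-v)}{(x-v)(y-u)}$ at time $t$. Its logarithmic derivative in $x$ is $\frac1{x-u}-\frac1{x-v}$. Move $x$ to $0$ by an isometry of $\Omega$. In each of the three geometries we then have
\[
1/|u|\le C\bigl(1+1/\dist_\Omega(x,u)\bigr)\le C/\dist(\pi x,\pi u),
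\]
and likewise for $v$. The derivatives in $y,u,v$ are estimated in the same way.
\end{proof}

\section{Proof of Proposition \ref{prop:geom}}\label{sec:geom}

\subsection{Definition of the embedding}
Choose small discs $U\subset A$ and $V\subset B$ which project to disjoint embedded discs in the interior of $\Sigma$, away from $L$. Choose a much smaller smooth closed disc in $\Sigma$ whose interior misses $L$ and whose boundary shares an arc with $L$, lying on the side corresponding to $B$. Let $N$ be a thin annulus around its boundary. After multiplying $\omega$ by a constant, we may take coordinates
\[
(r,s)\in\R/4\Z\times[-3,3],\qquad\omega=dr\wedge ds,
\]
on $N$, in which the boundary of the disc is $s=0$ and $s$ increases inwards. Let $\Delta$ be the inner open disc bounded by $s=3$, and put $D=N\cup\Delta$. We can arrange that:
\begin{itemize}
\item the box $Q=[-1,2]\times[-2,2]$ meets $L$ exactly in its segment $s=0$;
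\item $D$ misses $\pi(U)$ and $\pi(V)$;
\item $\area(N)\le\frac1{10}\area(\Delta)$ and $\area(D)\le\frac1{10}\min(\area(U),\area(V))$.
\end{itemize}
Call a lift of $D$ \emph{adjacent} if its copy of $Q$ meets $\widetilde L$. Deck transformations preserving $\widetilde L$ preserve its sides. Hence in each adjacent lift the lower half of $Q$ lies in $A$, while the upper half and $\Delta$ lie in $B$. Fix one adjacent lift $\widetilde D$, with inner disc $\widetilde\Delta$.

Let $a$ be a smooth function with compact support in $(-1,2)$, with $|a|\le1$ and $\int a=0$. Denote by $L_a$ the loop obtained by replacing $L\cap Q$ with the graph $s=a(r)$. It belongs to $\E_L$ by Lemma \ref{lma:move} below.

Fix a smooth function $f$ supported in $(0,1)$ with $f(1-r)=-f(r)$. We require that it be non-decreasing on $[0,\frac18]$, equal to $1$ on $[\frac18,\frac38]$, and non-increasing on $[\frac38,\frac12]$. A \emph{cell} of width $\delta$ is an interval $[r_0,r_0+\delta]\subset[0,1]$, carrying the function $f((r-r_0)/\delta)$.

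Let $\beta\ge0$ be smooth, supported in $(0,2)$, and non-decreasing on $[0,1]$. The twist
\[
g_\beta(r,s)=(r+4\beta(s),s),
\]
extended by the identity, is Hamiltonian and preserves $L$.

A \emph{comb} is a loop $\Lambda=g_\beta(L_a)$, where $a$ is the sum of the functions of finitely many cells with disjoint interiors. Over each cell lies a \emph{tooth} $g_\beta\{0<s<a(r)\}$, followed by a \emph{notch} $\{a(r)<s<0\}$. We order the teeth and notches by their $r$-coordinates before twisting. The \emph{depth} $h:\Sigma\to[0,\infty)$ of the comb equals $\beta(s)$ on the teeth and $0$ elsewhere.

Making the same modifications in all adjacent lifts turns $\widetilde L$ into a lift $\widetilde\Lambda$ of $\Lambda$, with sides $A_\Lambda$ and $B_\Lambda$. The side $A_\Lambda$ is simply connected. It is obtained from $A$ by attaching teeth and removing notches.

Fix $\beta_0$ as above with $\beta_0=1$ on $[\frac12,1]$, and a constant $\varepsilon\in(0,1)$ to be specified in Section \ref{ssec:lower}. For a word $W$ put
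\[
T=1+|W|,\qquad R=\varepsilon^{-1}T^{1/p}.
\]
Place cells side by side starting at $0$, one for each letter of $W$ in order, giving the letter $k$ the width $32^{-k}/T$. With the resulting function $a$, define
\[
\Lambda_W=g_{R\beta_0}(L_a).
\]
When comparing two words $W,W'$, we mark the data of the second with primes and assume $T\le T'$.

\subsection{The upper bound}
Linear interpolation of twists gives
\begin{equation}\label{eq:twist}
d_p(g_\beta L_a,g_{\beta'}L_a)\le C\|\beta-\beta'\|_{L^p}.
\end{equation}

\begin{lma}\label{lma:move}
Let $a_t$ and $v_t$ be smooth families of functions supported in a compact subset of $(-1,2)$, with $|a_t|\le1$ and $\int a_t=0$. Then a Hamiltonian isotopy carries $L_{a_0}$ to $L_{a_1}$, and its length is at most
\[
C\int_0^1\bigl(\|\partial_rv_t\|_{L^p}+\|\partial_ta_t+v_t\,\partial_ra_t\|_{L^p}\bigr)\,dt .
\]
\end{lma}

\begin{proof}
Let $E_t$ be the compactly supported primitive of $\partial_ta_t+\partial_r(a_tv_t)$. Let $\chi$ be a cutoff supported in $(-2,2)$ and equal to $1$ near $[-1,1]$. The Hamiltonian $H_t=\chi(s)(s\,v_t(r)-E_t(r))$ is supported in $Q$. On the graph of $a_t$ its vector field $(\partial_sH_t,-\partial_rH_t)$ equals $(v_t,\ \partial_ta_t+v_t\partial_ra_t)$, so its flow carries the graphs to one another. The estimate follows from the Poincar\'e inequality for $v_t$ and $E_t$.
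\end{proof}

Put $e=\ed(W,W')$, so that $T'-T\le e$. Fix optimal deletions, and match the remaining letters of the two words. In either comb the deleted cells have total width at most $2e/T'$. This is clear if $T\ge T'/2$, and otherwise $2e/T'>1$. Let $b,b'$ be obtained from $a,a'$ by omitting these cells. Lemma \ref{lma:move}, with linear interpolation and $v_t=0$, gives
\[
d_p(L_a,L_b)+d_p(L_{a'},L_{b'})\le C(e/T')^{1/p}.
\]

There is an increasing diffeomorphism $\eta$ of $\R$, supported in $(-1,2)$, which on the support of each matched cell function is the affine map taking that cell to its partner, and which satisfies
\[
\|\partial_r\eta-1\|_{L^1}\le Ce/T'.
\]
To construct it, use these affine maps on slightly shrunken cells, use the identity outside $[-\frac12,\frac32]$, and interpolate linearly. The norm above is then the sum of the changes in length of the linear pieces. Matched cells are scaled by $T/T'$. So the pieces other than the last gap contribute at most $1-T/T'+4e/T'\le5e/T'$, and the last gap contributes at most as much again. Now mollify, which does not increase the norm.

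Put $\eta_t=(1-t)\,\mathrm{id}+t\eta$, $a_t=b\circ\eta_t^{-1}$ and $v_t=(\eta-\mathrm{id})\circ\eta_t^{-1}$. Then $a_1=b'$, $\int a_t=0$ and $\partial_ta_t+v_t\partial_ra_t=0$. Since $\partial_r\eta_t\ge\min(t,1-t)\,|\partial_r\eta-1|$,
\[
\|\partial_rv_t\|_{L^p}^p=\int\frac{|\partial_r\eta-1|^p}{(\partial_r\eta_t)^{p-1}}\,dr\le\min(t,1-t)^{1-p}\,\|\partial_r\eta-1\|_{L^1}.
\]
The function $\min(t,1-t)^{1/p-1}$ is integrable, so Lemma \ref{lma:move} gives $d_p(L_b,L_{b'})\le C(e/T')^{1/p}$.

Conjugation by $g_{R'\beta_0}$ multiplies lengths by at most its Lipschitz constant, which is $O(R')$. Together with \eqref{eq:twist} this yields
\[
d_p(\Lambda_W,\Lambda_{W'})\le C(R'-R)+CR'(e/T')^{1/p}\le Ce^{1/p}.
\]

\subsection{Depth as an angle}
Let $\Lambda=g_\beta(L_a)$ be a comb, $S$ a side of $\widetilde\Lambda$, and $u\in\Omega$. We define a function $h_u$ on $S$. If $S=A_\Lambda$ and $u$ lies in an adjacent lift of $D$, put $h_u=\beta(s)$ on the teeth of that lift. Put $h_u=0$ at all other points and in all other cases.

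\begin{lma}\label{lma:angle}
Suppose that $S$ is simply connected, and that $u\ne v$ lie on the other side, with $\pi(u)\notin N$ and $\pi(v)\notin D$. Let $\mu$ be a M\"obius map sending $u,v$ to $0,\infty$, and let $\theta$ be a continuous branch of $\frac1{2\pi}\arg\mu$ on $S$. Then for some $\theta_*\in\R$,
\[
\theta=\theta_*+h_u+O(1)\quad\text{on }S.
\]
If $S=A_\Lambda$ and $u$ lies in an adjacent lift of $D$, then $\theta$ continues to the twisted box $g_\beta(Q)$ of that lift, where it equals $\theta_*+\beta(s)+O(1)$.
\end{lma}

\begin{proof}
Consider any lift of $D$. Put $\iota=1$ if it contains $u$, and $\iota=0$ otherwise. On its annulus $|s|\le2$ the function $\frac1{2\pi}\arg\mu-\iota r/4$ is single-valued. Its derivative is bounded independently of $u$ and $v$, because they lie outside the annulus $|s|\le3$. The bound is the same for all lifts, since deck transformations are M\"obius. Consequently, on the twisted box of this lift,
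\begin{equation}\label{eq:box}
\tfrac1{2\pi}\arg\mu=\mathrm{const}+\iota\beta(s)+O(1).
\end{equation}

Let $S=A_\Lambda$. The points $u,v$ avoid $\pi^{-1}(N)$, so they lie in $B$. Hence $\mu(A)$ lies in a round disc avoiding $0$ and $\infty$, and $\theta$ oscillates by at most $\frac12$ on the connected set $S\cap A$. The rest of $S$ lies in the twisted boxes of the adjacent lifts. Each box meets $S$ in a connected set containing its bottom edge, and this edge lies in $S\cap A$. Both claims now follow from \eqref{eq:box}.

If $S=B_\Lambda$, then in the same way $\theta$ oscillates by at most $\frac12$ on $S\cap B$. The rest of $S$ consists of the notches and their openings. There $\beta=0$, so \eqref{eq:box} shows that $\theta$ has bounded oscillation on $S$.
\end{proof}

\subsection{Preservation of depth and order}
The following is the main step.

\begin{lma}\label{lma:key}
There are constants $C_1,C_2$ with the following property. Let an isotopy carry a comb $\Lambda$ to a comb $\Lambda'$, with depths $h$ and $h'$.
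\begin{enumerate}
\item For all $x\in\Sigma$ we have $|h'(\phi(x))-h(x)|\le C_1M(x)$.
\item Let $x^-$ and $x^+$ lie in teeth of $\Lambda$, the first preceding the second, and let $z$ lie in a notch between them. Suppose that
\[
\min(h(x^-),h(x^+))>C_2\max(M(x^-),M(x^+),M(z)).
\]
Then $\phi(x^-)$ and $\phi(x^+)$ lie in distinct teeth of $\Lambda'$, the first preceding the second.
\end{enumerate}
\end{lma}

\begin{proof}
\emph{Reference points.} Suppose that at most three points of $N$ are given. Lift them to $\widetilde D$, and let $M_*$ be the maximum of $M$ over them. Choose $u\in\widetilde\Delta$, $v\in V$ and $y\in U$ independently and uniformly with respect to area. Since $\phi$ preserves area, each of the conditions
\begin{equation}\label{eq:ref}
\pi(u_1)\notin N,\qquad\pi(v_1)\notin D,\qquad\pi(y_1)\notin D
\end{equation}
fails with probability at most $\frac1{10}$. For each given point $x$, the expected value of the bound in Lemma \ref{lma:cross} is $O(m(x)+\ell)$. By Markov's inequality we can therefore fix $u,v,y$ satisfying \eqref{eq:ref} such that, for each given point $x$,
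\begin{equation}\label{eq:var}
\text{the total variation of }\arg\mu_t(x_t)\text{ is }O(M_*).
\end{equation}

The set $S_t=\phi_t(A_\Lambda)$ is simply connected, contains $y_t$, and avoids $u_t$ and $v_t$. Let $\log\mu_t$ be the branch on $S_t$ vanishing at $y_t$. It depends continuously on $t$. Put $\theta_t=\frac1{2\pi}\operatorname{Im}\log\mu_t$. The curve $\phi_1(\widetilde\Lambda)$ is a lift of $\Lambda'$. Deck transformations preserve cross-ratios, so when working at time $1$ we may apply one and assume that this lift is $\widetilde\Lambda'$. Thus Lemma \ref{lma:angle} applies at time $0$ and, by \eqref{eq:ref}, at time $1$. In both cases we may take $\theta_*=0$, because $y$ and $y_1$ lie in no tooth.

\emph{Proof of (1).} The claim is trivial if both depths are at most $C_1M(x)$. Reversing the isotopy if necessary, assume that $h(x)>C_1M(x)$. Then $x$ lies in a tooth. Choose reference points for $x$. By Lemma \ref{lma:angle} and \eqref{eq:var},
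\[
h'_{u_1}(x_1)=\theta_1(x_1)+O(1)=\theta_0(x)+O(M_*)=h(x)+O(M_*).
\]
If $C_1$ is large, this is positive. Hence $S_1=A_{\Lambda'}$, the point $x_1$ lies in a tooth of the adjacent lift containing $u_1$, and $h'_{u_1}(x_1)=h'(\phi(x))$. This proves (1).

\emph{Proof of (2).} Two points in distinct teeth of a comb, in the same lift of $D$, determine a quadrilateral. In the coordinates before twisting, go vertically from the first point down to $s=-2$, then horizontally, then vertically up to the second point. Call this path the \emph{base}; it lies on the $A$-side of the comb. Return along a straight segment, the \emph{lid}. The quadrilateral is a simple closed curve in the twisted box. It is positively oriented exactly when the first tooth precedes the second. Since $\beta$ is non-decreasing on $[0,1]$, its value along the lid is at least the smaller of the two depths.

Choose reference points for $x^-,x^+,z$, and put $H=\min h(x^\pm)$. Let $\widehat z_t$ be the continuous logarithm of $\mu_t(z_t)$ whose initial value is given by continuing $\log\mu_0$ to the twisted box. By Lemma \ref{lma:angle} and \eqref{eq:var}, for all $t$,
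\[
\operatorname{Im}\widehat z_t=O(M_*),\qquad\theta_t(x_t^\pm)\ge H-O(M_*).
\]
Let $\Pi\subset\C$ be the half-plane where $\frac1{2\pi}\operatorname{Im}>H/2$. If $C_2$ is large, then $\Pi$ always contains $\log\mu_t(x^\pm_t)$ and never contains $\widehat z_t$.

Join $x^-_t$ to $x^+_t$ by a path in $S_t$, apply $\log\mu_t$, and close up the result by a path in $\Pi$. This loop avoids $\widehat z_t$, since $z_t\notin S_t$ and $\mu_t$ is injective. Its winding number $n$ about $\widehat z_t$ does not depend on the two paths, because $S_t$ and $\Pi$ are simply connected. Transporting one path by the isotopy shows that $n$ does not depend on $t$.

At $t=0$ use the quadrilateral of $x^-,x^+$. By Lemma \ref{lma:angle} the image of its lid lies in $\Pi$, if $C_2$ is large. The continuation of $\log\mu_0$ is an orientation-preserving embedding of the twisted box, and the quadrilateral encloses $z$. Hence $n=1$.

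At $t=1$, the argument for (1) shows that $S_1=A_{\Lambda'}$, and that both $x_1^\pm$ lie in teeth of the adjacent lift containing $u_1$, at depth at least $H-O(M_*)$. Suppose that they lie in the same tooth. By the shape of $f$, they can be joined inside it by a path on which $s$ is at least the smaller of its values at the endpoints. The image of this path lies in $\Pi$, so $n=0$. Suppose instead that their teeth come in the reverse order. Then the image of their quadrilateral is a negatively oriented simple closed curve with its lid in $\Pi$, so $n\in\{0,-1\}$. Both cases contradict $n=1$.
\end{proof}

\subsection{The lower bound}\label{ssec:lower}
The constants $C_1,C_2$ are the same for all combs. Choose $\varepsilon$ so that
\[
3\varepsilon\max(C_1,C_2)<\min\bigl(\tfrac14,\ 1-2^{-1/p}\bigr).
\]
Let an isotopy of length $\ell$ carry $\Lambda_W$ to $\Lambda_{W'}$. We must prove that $\ed(W,W')\le C\ell^p$. Since $\ed(W,W')\le2T'$, we may assume that $\ell^p\le T'$.

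Let $Z$ be the set where $m>(T')^{1/p}$, and call the points outside $Z$ \emph{good}. Lemma \ref{lma:cross} gives
\begin{equation}\label{eq:bad}
\area(Z)\le C\ell^p/T',
\end{equation}
and at good points $M\le3(T')^{1/p}=3\varepsilon R'$. For the reversed isotopy, $\phi(Z)$ plays the role of $Z$.

The \emph{head} of a tooth is its part with $s\ge\frac12$. The depth there is $R$ for $\Lambda_W$ and $R'$ for $\Lambda_{W'}$. Over a cell of width $\delta$, the head and the notch each have area at least $\delta/8$, and the whole tooth has area at most $\delta/2$.

\emph{Case 1: $T\le T'/2$.} Then $h\le2^{-1/p}R'$ everywhere. By Lemma \ref{lma:key}(1), no good point is mapped to a head of $\Lambda_{W'}$. Hence $|W'|/(8T')\le\area(Z)$, and $\ed(W,W')\le2|W'|\le C\ell^p$.

\emph{Case 2: $T>T'/2$.} Then $R\ge R'/2$. Call a cell of $\Lambda_W$ of width $\delta$ \emph{sound} if its tooth and notch together meet $Z$ in area less than $\delta/16$. Define sound cells of $\Lambda_{W'}$ in the same way, using $\phi(Z)$. In either comb the unsound cells have total width at most $16\area(Z)$, so their teeth have total area at most $8\area(Z)$.

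\emph{Link} a sound cell $i$ of $\Lambda_W$ to a sound cell $j$ of $\Lambda_{W'}$ if some good point $x$ of the $i$-th tooth is mapped to the $j$-th tooth, with $h(x)\ge R'/4$ and $h'(\phi(x))\ge R'/4$. The notch of a sound cell contains a good point. So Lemma \ref{lma:key}(2), applied to the isotopy and to its reverse, shows that any two links $(i_1,j_1)$ and $(i_2,j_2)$ satisfy
\[
i_1<i_2\iff j_1<j_2 .
\]
Thus the links form an order-preserving partial bijection.

Call a sound cell \emph{wasted} if it is unlinked, or linked to a cell with a lighter letter. Consider a wasted cell of $\Lambda_W$ of width $\delta$. The good points of its head have area at least $\delta/16$. By Lemma \ref{lma:key}(1) they are mapped into teeth, at depth at least $R'/4$. Each of them therefore lands over an unsound cell or over the linked cell. The linked cell, if there is one, has width at most $\delta/16$, since its letter is at least $32$ times lighter and $T,T'$ differ by a factor of at most $2$. Its tooth thus has area at most $\delta/32$. Hence an area of at least $\delta/32$ is mapped into teeth of unsound cells. Summing, we find that the wasted cells of $\Lambda_W$ have total width at most $256\area(Z)$. The same argument for the reversed isotopy gives the same bound for $\Lambda_{W'}$.

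A letter which is not linked to an equal letter is unsound, or wasted, or linked to a heavier letter which is wasted. The total weight of all such letters is therefore at most $CT'\area(Z)$. Deleting them makes the two words equal, so \eqref{eq:bad} gives $\ed(W,W')\le C\ell^p$. This completes the proof of Proposition \ref{prop:geom}.\qed

\section{Proof of Proposition \ref{prop:comb}}\label{sec:comb}

The distance $\ed$ is subadditive under concatenation. It is additive if factors in different positions use disjoint alphabets. We write $P^n$ for the concatenation of $n$ copies of a word $P$.

\subsection{Finite spaces}

\begin{lma}\label{lma:finite}
Let $(Y,\rho)$ be a finite metric space of diameter at most $1$. There are words $P_x$, $x\in Y$, of a common weight $\lambda>0$, such that for all $n\ge1$ and $x,y\in Y$,
\[
\tfrac18\,\rho(x,y)\,n\lambda\le\ed(P_x^n,P_y^n)\le2\rho(x,y)\,n\lambda .
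\]
We may take $\lambda$ arbitrarily small and, at the same time, all the letters arbitrarily large.
\end{lma}

\begin{proof}
We may assume that $Y$ has at least two points. Let $E$ be the edge set of the complete graph on $Y$. Identify subsets of $E$ with vectors in $\F_2^E$, and let $\mathcal C$ be the cycle space, consisting of the subsets in which all degrees are even. For each edge $e=xy$ choose a rational number $q_e\in[\rho(x,y)/4,\rho(x,y)/2]$.

Let $\xi\in\F_2^E$ be a random vector whose coordinates are independent, with $\xi_e=1$ having probability $q_e$. By rationality, its law is the uniform distribution on some list $\xi_1,\dots,\xi_N$ with $N\ge2$. For $\sigma\in\F_2^E$, the proportion of indices $j$ with $\langle\sigma,\xi_j\rangle=1$ is
\[
q(\sigma)=\tfrac12\Bigl(1-\prod_{e\in\sigma}(1-2q_e)\Bigr).
\]
Each $\sigma\in xy+\mathcal C$ contains a path from $x$ to $y$. By the triangle inequality,
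\begin{equation}\label{eq:code}
q(\sigma)\ge\tfrac12\bigl(1-\exp(-\rho(x,y)/2)\bigr)\ge\rho(x,y)/8\qquad\text{for }\sigma\in xy+\mathcal C .
\end{equation}
On the other hand, $q(xy)\le\rho(x,y)/2$.

Fix a large integer $k_0$, and distinct letters $k(j,b)>k_0$ for $1\le j\le N$ and $b\in\F_2$. The \emph{run} $(j,b)$ consists of $32^{k(j,b)-k_0}$ copies of $k(j,b)$, so that every run has weight $\tau=32^{-k_0}$. The \emph{block} $G(\sigma)$ is the concatenation of the runs $(j,\langle\sigma,\xi_j\rangle)$ for $j=1,\dots,N$. For a finite sequence $\mathbf c$ in $\F_2^E$, let $G(\mathbf c)$ be the concatenation of the blocks of its terms, and let $\mathbf c+\sigma$ be its termwise translate.

Let $b_1,\dots,b_d$ be a basis of $\mathcal C$, and let $J$ be a positive integer such that $d/J$ is at most the least positive distance in $Y$. Define sequences by
\[
\mathbf c_0=(0),\qquad\mathbf c_l=(\mathbf c_{l-1},\ \mathbf c_{l-1}+b_l)^J,\qquad\mathbf c=\mathbf c_d .
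\]
Fix $o\in Y$. Let $\sigma_x$ be the edge $ox$, with $\sigma_o=0$, and put
\[
P_x=G(\mathbf c+\sigma_x).
\]
These words have weight $\lambda=(2J)^dN\tau$, which tends to $0$ as $k_0\to\infty$. For $x\ne y$ we have $\sigma_x+\sigma_y\in xy+\mathcal C$.

\emph{Upper bound.} A translate of $\mathbf c_l$ consists of $2J$ pieces of equal length, and adding $b_l$ has the same effect as moving the first piece to the end. Every translate of $\mathbf c$ is a concatenation of translates of $\mathbf c_l$. So adding $b_l$ to it changes the corresponding word by at most $\lambda/J$ in the distance $\ed$. Adding any element of $\mathcal C$ therefore costs at most $d\lambda/J\le\rho(x,y)\lambda$. Adding the edge $xy$ replaces a proportion $q(xy)$ of the runs, and costs at most $\rho(x,y)\lambda$. This proves the bound for $n=1$, and subadditivity gives it for all $n$.

\emph{Lower bound.} Fix deletions which make $P_x^n$ and $P_y^n$ equal, and match the surviving letters. Consider one block of $P_x^n$.

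Suppose first that the partners of its surviving letters, if there are any, all lie in one block of $P_y^n$. By \eqref{eq:code} the two blocks differ in at least $N\rho(x,y)/8$ runs, and these runs of our block are deleted entirely.

Otherwise, two consecutive surviving letters of our block have partners in different blocks. Let their run indices be $j\le j'$; the partners have the same run indices. Everything between the two partners is deleted, and this stretch contains at least $(N-j)+(j'-1)\ge N/2$ whole runs. The stretches arising from different blocks of $P_x^n$ are disjoint.

In both cases the block accounts for a deleted weight of at least $N\tau\rho(x,y)/8$. Summing over the $n\lambda/(N\tau)$ blocks finishes the proof.
\end{proof}

\subsection{Gluing}
Let $(X,\rho)$ be locally finite. Fix $o\in X$ and put $t_x=\rho(o,x)$. For $i\in\Z$ let $X_i$ be the closed ball of radius $2^{i+2}$ about $o$. Apply Lemma \ref{lma:finite} to $(X_i,2^{-i-3}\rho)$ to get words $P_{i,x}$ of weight $\lambda_i$. We choose disjoint alphabets for different $i$. We also require that $\lambda_i\le2^i$, and that $\lambda_i\le\rho(x,y)$ whenever $x\in X_i$ and $y\in X\setminus\{x\}$. This is possible by local finiteness.

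Let $\chi:\R\to[0,1]$ be $4$-Lipschitz, equal to $1$ on $[\frac12,2]$, and equal to $0$ outside $(\frac14,4)$. Define
\[
n_i(x)=\bigl\lceil2^i\chi(2^{-i}t_x)/\lambda_i\bigr\rceil,\qquad W_x=\prod_{i\in\Z}P_{i,x}^{\,n_i(x)},
\]
where the factors are concatenated in increasing order of $i$. At most four factors are non-empty, and $n_i(x)>0$ implies $x\in X_i$. Note that $n_i(x)\lambda_i\le2^{i+1}$.

Let $x\neq y$ and write $\rho=\rho(x,y)$. The distance $\ed(W_x,W_y)$ is the sum of the contributions of at most eight indices $i$. For each of them, equalizing the two exponents costs
\[
|n_i(x)-n_i(y)|\,\lambda_i\le4\rho+\lambda_i\le5\rho .
\]
The remaining powers are at distance at most $2\cdot2^{-i-3}\rho\cdot2^{i+1}=\rho/2$. Hence $\ed(W_x,W_y)\le44\rho$.

For the lower bound, assume that $t_y\le t_x$ and $2^i\le t_x<2^{i+1}$. If $t_y\ge2^{i-1}$, then $n_i(x)=n_i(y)\ge2^i/\lambda_i$. The index $i$ then contributes at least $\frac18\cdot2^{-i-3}\rho\cdot2^i=\rho/64$. If $t_y<2^{i-1}$, then $n_{i+1}(y)=0$, and the index $i+1$ contributes $n_{i+1}(x)\lambda_{i+1}\ge2^{i+1}\ge\rho/2$. This proves Proposition \ref{prop:comb}.\qed

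\section{Flats and the limits of universality}\label{sec:flats}

\begin{proof}[Proof of Theorem \ref{thm:p}(2)]
Consider the combs $\Lambda_\beta=g_\beta(L_f)$ with the single cell $[0,1]$, where $\beta(2-s)=\beta(s)$. Let $\kappa$ be the function equal to $s$ on the untwisted tooth and to $0$ elsewhere on $\Sigma$. The depth $h$ of $\Lambda_\beta$ has the same distribution as $\beta\circ\kappa$.

Let an isotopy of length $\ell$ carry $\Lambda_\beta$ to $\Lambda_{\beta'}$. Lemmas \ref{lma:cross} and \ref{lma:key}(1) give $\|h'\circ\phi-h\|_{L^p}\le C(1+\ell)$. Decreasing rearrangement is a contraction in $L^p$, and $\beta,\beta'$ are both non-decreasing on $[0,1]$. Hence
\[
\|h'\circ\phi-h\|_{L^p}\ge\|\beta'\circ\kappa-\beta\circ\kappa\|_{L^p}\ge4^{-1/p}\|\beta'-\beta\|_{L^p[0,1]} ,
\]
where the last step uses that the tooth has width at least $\frac14$ at every height. Together with \eqref{eq:twist}, this shows that $\beta\mapsto\Lambda_\beta$ is a quasi-isometric embedding for the norm of $L^p[0,1]$. The functions $\beta$ are dense in the cone of non-negative non-decreasing functions in $L^p[0,1]$, so this cone embeds quasi-isometrically into $(\E_L,d_p)$.

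It remains to embed $\ell^p$ into the cone. Interleaving positive and negative parts gives a bi-Lipschitz map from $\ell^p$ to its positive cone. The linear map
\[
x\longmapsto\sum_{j\ge1}2^jx_j\,\mathbf 1_{[1-2^{-jp},\,1]}
\]
takes non-negative sequences to non-negative non-decreasing functions. The image of $x$ has norm $(1-2^{-p})^{1/p}\|y\|_{\ell^p}$, where $y_j=\sum_{i\le j}2^{i-j}x_i$. Since $x_j=y_j-y_{j-1}/2$, we have $\frac23\|x\|_{\ell^p}\le\|y\|_{\ell^p}\le2\|x\|_{\ell^p}$. So this map is bi-Lipschitz as well.
\end{proof}

The next statement shows that local finiteness cannot be replaced by properness in the first assertion of Theorem \ref{thm:main}.

\begin{prop}\label{prop:compact}
There is a compact metric space with no bi-Lipschitz embedding into $(\E_L,d_1)$.
\end{prop}

\begin{proof}
Let $\mathcal K_n$ be the set of loops $\phi_1(L)$, where $\{\phi_t\}$ ranges over isotopies in $\G$ whose vector field has $C^1$-norm at most $n$ on $[0,1]\times\Sigma$. These sets cover $\E_L$. Let $\{\phi_t\}$ and $\{\psi_t\}$ be two such isotopies, with vector fields $X_t$ and $Y_t$. The isotopy $\phi_1\phi_t^{-1}\psi_t\phi_1^{-1}$ carries $\phi_1(L)$ to $\psi_1(L)$, and its vector field is $(\phi_1\phi_t^{-1})_*(Y_t-X_t)$. So the two loops are at distance at most $C_n\sup|X-Y|$. Sampling vector fields on a net in the three-dimensional domain, we see that for $\delta\le1$ a $\delta$-separated subset of $\mathcal K_n$ has at most $\exp(C_n'\delta^{-4})$ elements.

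Let $\mathcal Y=\prod_{j\ge1}\{1,\dots,2^{32^j}\}$, where two sequences are at distance $2^{-j}$ if they first differ in position $j$. This space is compact. Given an embedding $\mathcal Y\to\E_L$, Baire's theorem shows that the preimage of some $\mathcal K_n$ is dense in a ball. For all large $j$, this preimage then contains $2^{32^j}$ points at mutual distance $2^{-j}$. If the embedding were bi-Lipschitz, this would contradict the bound above.
\end{proof}

\begin{rmk}
Two questions remain open. The first is whether every separable metric space embeds quasi-isometrically into $(\E_L,d_1)$. The second is whether, for $p>1$, the exponent $1/p$ in Theorem \ref{thm:p}(1) can be replaced by $1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ANN} A. Andoni, A. Naor and O. Neiman, \emph{Snowflake universality of Wasserstein spaces}, arXiv:1509.08677.

\bibitem{BL} F. Baudier and G. Lancien, \emph{Embeddings of locally finite metric spaces into Banach spaces}, Proc. Amer. Math. Soc. 136 (2008), 1029--1033.

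\bibitem{BG} M. Benaim and J.-M. Gambaudo, \emph{Metric properties of the group of area preserving diffeomorphisms}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{BMS} M. Brandenbursky, M. Marcinkowski and E. Shelukhin, \emph{The Schwarz--Milnor lemma for braids and area-preserving diffeomorphisms}, arXiv:2105.04658.

\bibitem{BS17} M. Brandenbursky and E. Shelukhin, \emph{The $L^p$-diameter of the group of area-preserving diffeomorphisms of $S^2$}, Geom. Topol. 21 (2017), arXiv:1604.06953.

\bibitem{BS} M. Brandenbursky and E. Shelukhin, \emph{The $L^p$-diameter of the space of contractible loops}, arXiv preprint, September 2025.

\bibitem{CW} J. Crisp and B. Wiest, \emph{Quasi-isometrically embedded subgroups of braid and diffeomorphism groups}, Trans. Amer. Math. Soc. 359 (2007), arXiv:math/0506375.

\bibitem{ER} Y. Eliashberg and T. Ratiu, \emph{The diameter of the symplectomorphism group is infinite}, Invent. Math. 103 (1991).

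\bibitem{Fe} J. Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. 24 (1976).

\bibitem{GL} J.-M. Gambaudo and M. Lagrange, \emph{Topological lower bounds on the distance between area preserving diffeomorphisms}, Bol. Soc. Brasil. Mat. 31 (2000).

\bibitem{KN} S. Khot and A. Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. 334 (2006), arXiv:math/0510547.

\bibitem{OO} S. Ostrovska and M. I. Ostrovskii, \emph{On relations between transportation cost spaces and $\ell_1$}, arXiv:1910.03625.

\bibitem{PT} D. M. Pellegrino and E. V. Teixeira, \emph{Three problems of Farmer and Johnson on Lipschitz summability}, arXiv:2611.36010.

\bibitem{PS23} L. Polterovich and E. Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, arXiv:2102.06118.

\bibitem{PS26} L. Polterovich and E. Shelukhin, \emph{The space of equators has infinite Hofer's diameter}, arXiv:2610.31940.

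\end{thebibliography}

\end{document}
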